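# Zero Frequency Current Noise for Coulomb Blockade Chains: A Poisson Upper Bound and a Variance Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the zero frequency current noise of any number of tunnel junctions in series, within the orthodox theory of the Coulomb blockade. For all resistances, junction and gate capacitances, offset charges, voltages and temperatures, we prove that the noise is at most $2eI\coth(eV/2k_BT)$. The constant is optimal, and the bound extends to the cumulant generating function of the transmitted charge. For two junctions we also show that the approximate relation between the noise and the variance of the island charge is an exact inequality at every temperature, and we bound its error.

## I. Introduction

An electron that crosses a small tunnel junction shifts the voltage on every other junction in the circuit. The resulting correlations show up in the current noise $S$. For two junctions in series, Hershfield, Davies, Hyldgaard, Stanton and Wilkins [1] found

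$$S\approx 2eI-\frac{4e^2}{RC}\,\mathrm{var}(n), \tag{1}$$

where $n$ is the number of excess electrons on the island and $R$ and $C$ are the summed resistances and capacitances. Equation (1) says that charging suppresses the noise below the Poisson value, by an amount that measures the charge variance. It was derived at zero temperature for special voltages and tested numerically elsewhere.

Later work gave exact expressions for the noise of the double junction [2,3] and a method for computing all its cumulants [4]. Longer chains have no such solution. Their noise is known in limiting regimes, such as tunneling in a fixed order [5] or weak charging [6]. Simulations show a crossover from $2eI$ to $2eI/N$ for $N$ junctions [7], and sub-Poissonian noise for three junctions even where the differential conductance is negative [8]. Coulomb repulsion alone does not guarantee this behavior, since a side island [9] or cotunneling [10] can make the noise super-Poissonian. The general theory of Markov processes gives a lower bound that depends only on the driving force and the cycle lengths [11]. Its general upper bounds [12,13] require the spectral gap of the master equation. I am not aware of an earlier proof of the Poisson upper bound for a general chain.

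The first result of this paper is that every such chain obeys, for $V>0$,

$$\frac1N\coth\frac{eV}{2Nk_BT}\;\le\;\frac{S}{2eI}\;\le\;\coth\frac{eV}{2k_BT}. \tag{2}$$

The left inequality is an instance of the bound of Ref. [11]. The right inequality is the new one, and it follows from a stronger statement about the full counting statistics. The second result is that for two junctions

$$S\;\ge\; 2eI-\frac{4e^2}{RC}\,\mathrm{var}(n) \tag{3}$$

at all temperatures and voltages. A sharper form of Eq. (3) comes with an explicit error bound. These inequalities need no fitting of the device. In particular, noise above the ceiling in Eq. (2) rules out an orthodox chain for every choice of its parameters.

The formalism is set up in Sec. II. Equation (2) is proved in Sec. III and Eq. (3) in Sec. IV. Limits are discussed in Sec. V, and Sec. VI is a summary. The appendix proves the cycle decomposition used in Sec. III.

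## II. Formalism

### A. System

Electrodes $0$ and $N$ are leads, and electrodes $1,\dots,N-1$ are islands, with $N\ge2$. Junction $i$ joins electrodes $i-1$ and $i$ and has resistance $R_i$ and capacitance $C_i>0$. Each island may have a gate capacitance and an offset charge.

Let $k_i$ be the net number of electrons that have crossed junction $i$ in the direction favored by the bias. Island $a$ then holds $n_a=k_a-k_{a+1}$ excess electrons. We write $\mathbf e_i$ for the unit vectors and $\mathbf 1=(1,\dots,1)$. The electrostatic free energy is a quadratic function $E(k)$, with

$$E(k+\mathbf 1)=E(k)-eV,\qquad Q_{ij}\equiv\frac{\partial^2E}{\partial k_i\,\partial k_j}<0\quad(i\ne j). \tag{4}$$

To check the sign, ground the leads and gates, and put charges $-1$ and $+1$ on electrodes $j-1$ and $j$. If $\phi$ is the resulting potential, then $Q_{ij}=e^2(\phi_i-\phi_{i-1})$. On the right of junction $j$ the potential is positive and falls to zero at the lead. On the left it is negative and rises to zero at the lead. Hence $\phi_i<\phi_{i-1}$ for every $i\neq j$.

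### B. Master Equation

The rates for $k\to k\pm\mathbf e_i$ are

$$\Gamma_i^\pm(k)=\frac{\gamma\big(E(k)-E(k\pm\mathbf e_i)\big)}{e^2R_i},\qquad \gamma(\epsilon)=\frac{\epsilon}{1-e^{-\epsilon/k_BT}}. \tag{5}$$

Take $T>0$ and $V\ge0$, and put $A=eV/k_BT$ and $m(k)=e^{-E(k)/k_BT}$. Section III uses only three properties of the rates.

1. *Periodicity.* The rates are unchanged by $k\to k+\mathbf 1$, and $m(k+\mathbf 1)=e^Am(k)$.
2. *Detailed balance.* On the bond $b=(k,i)$ from $k$ to $k+\mathbf e_i$,
$$c_b\equiv m(k)\Gamma_i^+(k)=m(k+\mathbf e_i)\Gamma_i^-(k+\mathbf e_i)>0 .$$
3. *Monotonicity.* For $j\neq i$, $\Gamma_i^+$ increases and $\Gamma_i^-$ decreases with $k_j$.

The third follows from Eq. (4), because $\gamma$ is strictly increasing. It is called attractiveness in the theory of particle systems [14], and it is the origin of the no-passing rule for driven elastic media [15].

We first restrict each $n_a$ to a finite interval containing at least two integers, and set to zero the rates that leave this window. The appendix removes the restriction. The set $\Lambda$ of allowed $k$ is closed under the coordinatewise maximum and minimum.

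A *cycle* from $k$ is a path $z=(z_0,\dots,z_N)$ in $\Lambda$ from $k$ to $k+\mathbf 1$ that takes each step $\mathbf e_i$ once. Every $k$ has a cycle: let junction $a+1$ act before junction $a$ if island $a$ is full, and after it otherwise. If $k\le k'$ in $\Lambda$, repeating a cycle from $k$ and taking its minimum with $k'$ gives an increasing path from $k$ to $k'$. In particular $\Lambda$ is connected.

Averages evolve under the operator

$$(Lf)(k)=\sum_{i,\pm}\Gamma_i^\pm(k)\,[f(k\pm\mathbf e_i)-f(k)].$$

We use two kinds of difference: $\nabla f(k,i)=f(k+\mathbf e_i)-f(k)$ and $\Delta f(k)=f(k+\mathbf 1)-f(k)$. A primed sum runs over states or bonds modulo translation by $\mathbf 1$.

### C. Current and Noise

Say that $f$ has *multiplier* $e^s$ if $f(k+\mathbf 1)=e^sf(k)$. On such functions $L$ is a finite irreducible matrix with nonnegative off-diagonal entries. Let $\theta(s)$ be its Perron eigenvalue and $\psi_s>0$ its eigenfunction, normalized to one at a fixed state. Then [4]

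$$\theta(s)=\lim_{t\to\infty}\frac1t\ln\langle e^{sk_1(t)}\rangle,\qquad I=e\,\theta'(0),\qquad S=2e^2\,\theta''(0). \tag{6}$$

Detailed balance makes $L$ symmetric with weight $m$, which gives the fluctuation symmetry $\theta(s)=\theta(-A-s)$ [16].

The steady state is $\rho=mh$, where $h$ is $\psi_{-A}$ rescaled so that $\sum'\rho=1$. For $b=(k,i)$, the net flux and the two-way flux are

$$j_b=c_b[h(k)-h(k+\mathbf e_i)],\qquad a_b=c_b[h(k)+h(k+\mathbf e_i)].$$

The function $\chi=\partial_s\psi_s|_{s=0}$ satisfies $L\chi=I/e$ and $\Delta\chi=1$. Thus $\chi(k(t))-It/e$ is a martingale, and $\chi-k_1$ depends only on the island charges. With $p_b=\nabla\chi(b)$,

$$I=e{\sum_b}'j_b\,p_b,\qquad S=2e^2{\sum_b}'a_b\,p_b^2 . \tag{7}$$

## III. Bounds for N Junctions

Two independent Poisson streams, with forward rate $1$ and backward rate $e^{-A}$, have the generating function

$$w(s)=(e^s-1)+e^{-A}(e^{-s}-1)=(e^s-1)(1-e^{-A-s}). \tag{8}$$

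This variable is familiar from the symmetric exclusion process [17]. Define $K(s)=\theta(s)/w(s)$, extended by continuity to $s=0$ and $s=-A$. It is an even function of $s+A/2$.

**Theorem 1.** *For any rates with properties 1–3, $K(s)$ is a nonincreasing function of $|s+A/2|$.*

We may assume that property 3 holds strictly wherever both rates being compared are nonzero, as it does for Eq. (5). Otherwise put $\Phi=\sum_{i<j}(k_i-k_j)^2$, multiply $m$ by $e^{-\varepsilon\Phi}$ and each rate $k\to k'$ by $e^{-\varepsilon[\Phi(k')-\Phi(k)]/2}$, and let $\varepsilon\to0$ at the end.

### A. Decomposition into cycles

The proof rests on the following statement, which is proved in the appendix.

**Lemma.** *Let $s\ne0,-A$. Then $K(s)>0$, and $\nabla\psi_s$ is nonzero with the sign of $s$ on every bond. There are probability distributions $P^s_k$ on the cycles from $k$, covariant under translation by $\mathbf 1$, such that*

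$$c_b\,|\nabla\psi_s(b)|=K(s)\sum_{k\in\Lambda}m(k)\,|\Delta\psi_s(k)|\;P_k^s(b\in z). \tag{9}$$

Decompositions of a stationary current into cycles are well known [11,18]. Equation (9) contains more information, because it applies at every $s$ and prescribes the total weight of the cycles that start from each state.

### B. Proof of Theorem 1

Take $t_1>t_2>0$, neither equal to $A/2$, and set

$$s_1=t_1-\frac A2,\qquad s_2=-t_2-\frac A2,\qquad \eta=\frac{2t_2}{t_1+t_2}\in(0,1).$$

Let $f=\psi_{s_1}$ and $g=\psi_{s_2}$. Since $A+\eta s_1+(2-\eta)s_2=0$, the summands of

$$X={\sum_b}'c_b\,|\nabla f|^{\eta}|\nabla g|^{2-\eta},\qquad Y={\sum_k}'m\,|\Delta f|^{\eta}|\Delta g|^{2-\eta}$$

are periodic, so both sums are well defined. Both $f$ and $g$ are monotone. Along any cycle from $k$ we therefore have $\sum_{b\in z}|\nabla f|=|\Delta f(k)|$, and likewise for $g$.

We evaluate $X$ in two ways. In each, periodicity lets us move the prime from the sum over bonds to the sum over states. First insert Eq. (9) for $c_b|\nabla g|$. Hölder's inequality on each cycle gives

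$$X=K(s_2){\sum_k}'m|\Delta g|\sum_zP_k^{s_2}(z)\sum_{b\in z}|\nabla f|^\eta|\nabla g|^{1-\eta}\;\le\;K(s_2)\,Y. \tag{10}$$

Next insert Eq. (9) for $c_b|\nabla f|$. Jensen's inequality for the convex function $x^{2-\eta}$ gives

$$X=K(s_1){\sum_k}'m|\Delta f|\sum_zP_k^{s_1}(z)\sum_{b\in z}|\nabla f|\left(\frac{|\nabla g|}{|\nabla f|}\right)^{2-\eta}\;\ge\;K(s_1)\,Y. \tag{11}$$

Hence $K(s_1)\le K(s_2)$. The excluded values of $t_1$ and $t_2$ follow by continuity. ∎

### C. Noise and counting statistics

Let $A>0$. Differentiating $\theta=Kw$ at $s=0$ gives $I=eK(0)(1-e^{-A})$ and

$$\frac{S}{2eI}=\coth\frac A2+\frac{2K'(0)}{K(0)}. \tag{12}$$

Theorem 1 says that $K'(0)\le0$. This is the upper bound in Eq. (2).

The theorem also controls large fluctuations. For $s\ge0$ or $s\le-A$ we have $w\ge0$ and $K(s)\le K(0)$. For $-A<s<0$ both inequalities are reversed. In either case

$$\theta(s)\le\frac Ie\;\frac{(e^s-1)+e^{-A}(e^{-s}-1)}{1-e^{-A}}\qquad\text{for all real } s. \tag{13}$$

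The right side describes an isolated junction with the same current, voltage and temperature. By the Chernoff bound, large deviations of the charge transmitted by the chain decay at least at the exponential rate found for that junction.

For completeness we derive the lower bound in Eq. (2). The lemma and continuity in $s$ show that $h$ is nonincreasing, so $j_b\ge0$. With $A_b=\ln[h(k)/h(k+\mathbf e_i)]$ we have $j_b/a_b=\tanh(A_b/2)$. Conservation of the flux gives $\sum'j_b=NI/e$ and $\sum'j_bA_b=AI/e$. Equation (7), the Cauchy–Schwarz inequality and the concavity of $\tanh$ on $[0,\infty)$ then give

$$\frac{I^2}{e^2}\le\frac S{2e^2}{\sum_b}'j_b\tanh\frac{A_b}2\le\frac S{2e^2}\,\frac{NI}e\tanh\frac A{2N}.$$

The form of $\gamma$ was not used beyond properties 1–3. The results therefore hold for any positive, nondecreasing rate functions obeying detailed balance, in any finite window. They also hold with additional cross capacitances, provided that $Q_{ij}\le0$ for $i\ne j$. The window $n_a\in\{0,1\}$ covers the open exclusion process with arbitrary positive forward and backward rates on each bond.

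## IV. Noise and Variance for Two Junctions

Now take $N=2$, with the rates of Eq. (5) and no window. Let $C$ be the total capacitance of the island, and put $E_C=e^2/2C$, $R=R_1+R_2$ and $r_i=R_i/R$.

Let $y_i(n)$ be $e$ times the voltage across junction $i$. Then $y_1+y_2=eV$, and $y_2$ increases by $e^2/C$ when $n$ increases by one. The net tunneling rate through junction $i$ in state $n$ is

$$v_i(n)=\frac{\gamma(y_i-E_C)-\gamma(-y_i-E_C)}{e^2R_i}=\frac{y_i-B(y_i)}{e^2R_i}, \tag{14}$$

where

$$B(y)=E_C-\gamma(E_C-y)+\gamma(-E_C-y).$$

Here we used $\gamma(\epsilon)-\gamma(-\epsilon)=\epsilon$. Because $\gamma$ is convex with slope between $0$ and $1$, both $B(y)$ and $y-B(y)$ are nondecreasing. The function $B$ runs from $-E_C$ to $E_C$, and it varies appreciably only where a junction is blockaded.

Let $a_i\ge I/e$ be the mean rate of tunneling events in junction $i$, counting both directions. Define

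$$S_{\rm var}=2e^2(r_1a_1+r_2a_2)-\frac{4e^2}{RC}\,\mathrm{var}(n). \tag{15}$$

At $T=0$ we have $a_i=I/e$, and Eq. (15) reduces to Eq. (1).

**Theorem 2.** *For all parameters,*

$$0\le S-S_{\rm var}\le\frac8R\sum_{i=1,2}\big|\mathrm{cov}\big(n,B(y_i)\big)\big|. \tag{16}$$

Since $a_i\ge I/e$, Eq. (3) follows. The proof compares the two sides on each link $n\leftrightarrow n+1$.

### A. Exact expression for the difference

Let $\varphi_n$ be the steady flux from $n$ to $n+1$, which equals the reverse flux. Let $a_{in}$ be the two-way flux on this link through junction $i$, so that $a_{1n}+a_{2n}=2\varphi_n$.

Write $\chi=k_2+\xi(n)$ and $p_n=\xi(n+1)-\xi(n)$. The increment of $\chi$ on the link is $p_n$ for junction 1 and $1-p_n$ for junction 2. Equation (7) becomes

$$S=2e^2\sum_n\left[a_{1n}p_n^2+a_{2n}(1-p_n)^2\right]. \tag{17}$$

Let $\Theta_n$ be the indicator that the island charge exceeds $n$. Multiply $L\chi=I/e$ by $\rho$ and sum over charges up to $n$. The sum telescopes. Using also $\mathrm{cov}(v_2-v_1,\Theta_n)=\varphi_n$, we find

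$$\varphi_np_n=\mathrm{cov}(v_2,\Theta_n),\qquad\varphi_n(1-p_n)=-\mathrm{cov}(v_1,\Theta_n).$$

Both right sides are nonnegative, so $0\le p_n\le1$.

Let $\kappa_n$ be the covariance of the island charge with $\Theta_n$, and define

$$q_{1n}=-\mathrm{cov}(B(y_1),\Theta_n),\qquad q_{2n}=\mathrm{cov}(B(y_2),\Theta_n).$$

All three are nonnegative by monotonicity. Their sums over $n$ are $\mathrm{var}(n)$ and the two absolute covariances in Eq. (16). Equation (14) now gives

$$e^2R_1\varphi_n(1-p_n)=\frac{e^2\kappa_n}C-q_{1n},\qquad e^2R_2\varphi_np_n=\frac{e^2\kappa_n}C-q_{2n}. \tag{18}$$

Subtracting these equations,

$$e^2R\,\varphi_n(r_1-p_n)=q_{2n}-q_{1n}. \tag{19}$$

The contribution of link $n$ to $(S-S_{\rm var})/2e^2$ is

$$a_{1n}(p_n^2-r_1)+a_{2n}\big[(1-p_n)^2-r_2\big]+\frac{2\kappa_n}{RC}=2(r_1-p_n)(a_{2n}-\varphi_np_n)+\frac{2q_{1n}}{e^2R},$$

where $\kappa_n$ was eliminated with the first of Eqs. (18). Inserting Eq. (19), we obtain

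$$S-S_{\rm var}=\frac4R\sum_n\big[(1-\lambda_n)q_{1n}+\lambda_nq_{2n}\big],\qquad\lambda_n=\frac{a_{2n}}{\varphi_n}-p_n. \tag{20}$$

### B. Proof of Theorem 2

Let $x=y_1(n)-E_C$. The flux on the link can be computed in either direction:

$$e^2\varphi_n=\rho_{n+1}\left[\frac{\gamma(-x)}{R_1}+\frac{\gamma(eV-x)}{R_2}\right]=\rho_n\left[\frac{\gamma(x)}{R_1}+\frac{\gamma(x-eV)}{R_2}\right].$$

Since $\gamma$ is increasing and $V\ge0$, the first form gives $a_{2n}\ge r_1\varphi_n$ and the second gives $a_{1n}\ge r_2\varphi_n$.

If $q_{2n}\ge q_{1n}$, then $p_n\le r_1$ by Eq. (19), so $0\le\lambda_n\le2$. The bracket in Eq. (20) then lies between $q_{1n}$ and $2q_{2n}$.

If $q_{1n}\ge q_{2n}$, then $1-p_n\le r_2$, so $1-\lambda_n=a_{1n}/\varphi_n-(1-p_n)$ lies in $[0,2]$. The bracket then lies between $q_{2n}$ and $2q_{1n}$.

In both cases it lies between $0$ and $2(q_{1n}+q_{2n})$. Summing over $n$ gives Eq. (16). ∎

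## V. Limits

### A. Zero voltage

As $V\to0$, both bounds in Eq. (2) give $S=4k_BTG$, where $G$ is the conductance. This is the fluctuation dissipation theorem. At $V=0$, Theorem 1 gives

$$\theta(s)\le\theta''(0)\,(\cosh s-1).$$

The fourth cumulant of the equilibrium charge transfer therefore cannot exceed the second. Ptaszyński [19] proved this inequality for time-reversal symmetric noninteracting fermions. Here it holds for charging energies of any size.

### B. One dominant junction

Let $R_1\to\infty$ with the other parameters fixed. Between tunneling events in junction 1, the chain relaxes to the distribution proportional to $m$ at fixed $k_1$. By properties 1 and 2, the averaged forward and backward rates in junction 1 have the ratio $e^A$. To leading order in $1/R_1$, $\theta$ is then proportional to $w$. Thus the upper bounds in Eqs. (2) and (13) cannot be lowered for any $N$, $V$ or $T$.

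### C. Weak charging

When charging effects are negligible, circuit theory [6] gives $S=2eI\sum_ir_i^2\coth(r_iA/2)$, with $r_i=R_i/\sum_jR_j$. For equal resistances this is the lower bound in Eq. (2).

### D. High voltage

Consider two junctions at $T=0$, above the threshold voltage. The forward rates are $(N_1-n)/R_1C$ and $(n-N_2)/R_2C$ where these are positive, with $N_1-N_2=CV/e-1$. The occupied states run from $n_-=\lfloor N_2\rfloor$ to $n_+=\lceil N_1\rceil$. Put $D=n_+-n_-\ge CV/e-1$. The proof of Theorem 2 applies on these states, with $\gamma(\epsilon)=\max(\epsilon,0)$.

Here $B(y_1)=E_C$ except at $n_+$, and $B(y_2)=E_C$ except at $n_-$. The two covariances in Eq. (16) are therefore at most $2E_CD\rho_{n_+}$ and $2E_CD\rho_{n_-}$. For $n_-<n<n_+$,

$$\frac{\rho_{n+1}}{\rho_n}\le\frac{R_2}{R_1}\,\frac{n_+-n}{n-n_-}.$$

The right side is the ratio for a binomial distribution with $D-1$ trials and probability $r_2$. Hence $\rho_{n_+}\le r_2^{D-1}$, and in the same way $\rho_{n_-}\le r_1^{D-1}$. We obtain

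$$0\le S-\left[2eI-\frac{4e^2}{RC}\,\mathrm{var}(n)\right]\le\frac{8e^2}{RC}\,D\left(r_1^{D-1}+r_2^{D-1}\right). \tag{21}$$

At fixed resistances, the error of Eq. (1) falls exponentially with voltage. When $N_1$ and $N_2$ are integers, both covariances vanish and we recover the exact case treated in Ref. [1].

## VI. Conclusion

In the orthodox theory, a series chain of tunnel junctions is never noisier than one junction with the same current, voltage and temperature. This holds for any length and any disorder, and it extends to the exponential rates of large fluctuations. It follows from detailed balance together with the fact that forward tunneling in one junction assists forward tunneling in all the others. Side islands and cotunneling lie outside these hypotheses.

For two junctions the charge variance gives a rigorous lower bound on the noise. The error of the variance formula is controlled by the occupation of blockaded states. Whether the variance inequality extends to longer chains remains open.

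## Appendix

We prove the lemma in three steps and then remove the charge window. The first step builds a discrete analog of the operator on gradients used by Helffer and Sjöstrand [20]. The second uses the order-preserving coupling of attractive systems [14] to move whole cycles.

***Construct a symmetric operator on bonds.*** Consider a square in $\Lambda$ with corners $k$, $k+\mathbf e_j$, $k+\mathbf e_i$ and $k+\mathbf e_i+\mathbf e_j$, labeled $00$, $10$, $01$ and $11$. At each corner $x$, let $\omega_x$ be the product of the $c_b$ on the two sides meeting there, divided by $m(x)$. Then

$$\omega_{00}=c_{(k,j)}\Gamma_i^+(k)<c_{(k,j)}\Gamma_i^+(k+\mathbf e_j)=\omega_{10},$$

$$\omega_{11}=c_{(k+\mathbf e_i,j)}\Gamma_i^-(k+\mathbf e_i+\mathbf e_j)<c_{(k+\mathbf e_i,j)}\Gamma_i^-(k+\mathbf e_i)=\omega_{01}.$$

Exchanging $i$ and $j$ gives $\omega_{00}<\omega_{01}$ and $\omega_{11}<\omega_{10}$. Assign to the square the number $W$ midway between $\max(\omega_{00},\omega_{11})$ and $\min(\omega_{10},\omega_{01})$.

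For $b=(k,j)$ and $i\ne j$, define $u_i^\pm(b)=W/c_b$, using the square swept out when $b$ is shifted by $\pm\mathbf e_i$. If that square is not contained in $\Lambda$, put $u_i^\pm(b)=0$. These numbers are periodic and satisfy

$$\Gamma_i^+(k)\le u_i^+(b)\le\Gamma_i^+(k+\mathbf e_j),\qquad\Gamma_i^-(k+\mathbf e_j)\le u_i^-(b)\le\Gamma_i^-(k). \tag{A1}$$

For a missing square the smaller rate in Eq. (A1) is zero, because $\Lambda$ is closed under maxima and minima.

For a function $\alpha$ on bonds, define

$$\mathrm{div}\,\alpha(k)=\sum_i\left[\Gamma_i^+(k)\,\alpha(k,i)-\Gamma_i^-(k)\,\alpha(k-\mathbf e_i,i)\right],$$

$$\mathrm{curl}_i\,\alpha(k,j)=\alpha(k,j)+\alpha(k+\mathbf e_j,i)-\alpha(k,i)-\alpha(k+\mathbf e_i,j),$$

$$H\alpha(b)=\nabla\,\mathrm{div}\,\alpha(b)-\sum_{i\ne j}\left[u_i^+(b)\,\mathrm{curl}_i\,\alpha(b)-u_i^-(b)\,\mathrm{curl}_i\,\alpha(b-\mathbf e_i)\right]. \tag{A2}$$

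Terms with a zero coefficient are omitted. The operator $H$ has three properties.

First, $H\nabla=\nabla L$, since $L=\mathrm{div}\,\nabla$ and a gradient has no curl.

Second, $H$ is symmetric with weight $c_b$. Indeed, for $\alpha$ and $\alpha'$ of finite support,

$$\sum_bc_b\,\alpha'H\alpha=-\sum_km\,\mathrm{div}\,\alpha'\;\mathrm{div}\,\alpha-\sum_{\rm squares}W\,\mathrm{curl}\,\alpha'\;\mathrm{curl}\,\alpha.$$

Third, its off-diagonal entries are nonnegative. The nonzero values of $c_bH(b,b')$ for $b\ne b'$ are as follows.

- If one bond ends at a state $x$ and the other starts there, the value is $c_bc_{b'}/m(x)$, minus $W$ when they are sides of a square in $\Lambda$. It is positive because $W<\omega_{10},\omega_{01}$.
- If both start or both end at $x$, they are always sides of a square in $\Lambda$. The value is $W-\omega_{00}$ or $W-\omega_{11}$, which is positive.
- If they are opposite sides of a square, the value is $W$.

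Any two bonds that share a state are thus joined by a positive entry. Since $\Lambda$ is connected, $H$ is irreducible.

***Construct a Markov process on cycles.*** Fix a cycle $z$ and a junction $i$, and let the $i$ step of $z$ go from $z_p$ to $z_{p+1}$. List the states and the other bonds of $z$ in the order

$$z_{p+1},\ \text{bond},\ z_{p+2},\ \dots,\ z_N\equiv z_0,\ \text{bond},\ z_1,\ \dots,\ z_p .$$

Give each state the value $\Gamma_i^+$ and each bond the value $u_i^+$. By Eq. (A1) and periodicity, the values are nondecreasing along the list. For $\tau>0$, call an item *lifted* if its value exceeds $\tau$. The lifted items form a final portion of the list. Define a new cycle $z'$ as follows.

- Suppose that $z_0$ is not lifted. The lifted bonds then run from some $z_l$ to $z_p$. Replace the part of $z$ from $z_l$ to $z_{p+1}$ by
$$z_l\to z_l+\mathbf e_i\to\dots\to z_p+\mathbf e_i=z_{p+1}.$$
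- Suppose that $z_0$ is lifted. Then all bonds before $z_p$ are lifted, as are those from some $z_l$ to $z_N$, with $l>p$. Take
$$z':\quad z_0+\mathbf e_i\to\dots\to z_p+\mathbf e_i=z_{p+1}\to\dots\to z_l\to z_l+\mathbf e_i\to\dots\to z_N+\mathbf e_i .$$

The stretch that starts at $z_l$ may be empty. Lifted items have positive values, so $z'$ lies in $\Lambda$. Write $\alpha[z]=\sum_{b\in z}\alpha(b)$. In both cases the curls telescope, and

$$\alpha[z']-\alpha[z]=-\sum_{b\ \rm lifted}\mathrm{curl}_i\,\alpha(b)+1_{\{z_0\ \rm lifted\}}\,[\alpha(z_N,i)-\alpha(z_0,i)]. \tag{A3}$$

Let $z$ jump to $z'$ at rate $d\tau$. A bond is then lifted at rate $u_i^+(b)$, and $z_0$ at rate $\Gamma_i^+(z_0)$. Define downward moves by the reflected construction, using $u_i^-$ and $\Gamma_i^-$. Let $\mathcal G$ be the generator containing both kinds of move for all $i$.

The starting state $z_0$ moves with the original rates, whatever the rest of the cycle is. Integrate Eq. (A3) and its reflection over $\tau$, and sum over $i$. The end terms give $\mathrm{div}\,\alpha(z_N)-\mathrm{div}\,\alpha(z_0)$, which equals $(\nabla\,\mathrm{div}\,\alpha)[z]$. Comparison with Eq. (A2) shows that

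$$\mathcal G\big(\alpha[\,\cdot\,]\big)(z)=(H\alpha)[z]. \tag{A4}$$

***Identify the Perron vectors.*** There are finitely many cycles modulo translation, and $\mathcal G$ commutes with translation. By the Perron–Frobenius theorem, $\mathcal G$ has a nonzero left eigenvector $\mu(z)\ge0$ with multiplier $e^{A+s}$. Irreducibility is not needed for this.

The marginal of $\mu$ on $z_0$ is a nonnegative left eigenvector of $L$. Its eigenvalue must therefore be $\theta(s)$. After normalization the marginal equals $m\psi_s$.

Let $\ell(b)=\sum_{z\ni b}\mu(z)$. By Eq. (A4), $\ell$ is a left eigenvector of $H$ with eigenvalue $\theta(s)$. By symmetry, $\ell/c$ is a nonnegative right eigenvector with multiplier $e^s$. Since $H$ is irreducible, $\ell$ is strictly positive and this eigenvalue is simple.

But $\nabla\psi_s$ has the same eigenvalue and multiplier, because $H\nabla=\nabla L$. Hence $c\,\nabla\psi_s=\nu\,\ell$ for some constant $\nu$.

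To find $\nu$, compare the outflow minus the inflow at a state $k$. For $c\,\nabla\psi_s$ it is $mL\psi_s=\theta\,m\psi_s$. For $\ell$ it is the weight of the cycles that start at $k$ minus the weight of those that end there, namely $(1-e^{-A-s})\,m\psi_s$. Therefore

$$\nu=\frac{\theta(s)}{1-e^{-A-s}}=K(s)(e^s-1).$$

The sum of $\nabla\psi_s$ along a cycle is $(e^s-1)\psi_s(z_0)$. So $\nu$ has the sign of $s$, and $K(s)>0$. Setting $P_k^s(z)=\mu(z)/[m(k)\psi_s(k)]$ for $z_0=k$ gives Eq. (9). ∎

***Remove the window.*** Use the rates of Eq. (5) with windows $|n_a|\le M$, and normalize $\psi_s(0)=1$. Each $k$ lies between $(\min_ik_i)\mathbf 1$ and $(\max_ik_i)\mathbf 1$. Monotonicity of $\psi_s$ therefore gives, uniformly in $M$,

$$|\ln\psi_s(k)-sk_1|\le|s|\sum_a|n_a|,\qquad0\le p_b\le1. \tag{A5}$$

The eigenvalue equation at $k=0$ then bounds $\theta(s)$ uniformly in $M$. Along a subsequence, $\theta$, $\psi_s$, $\psi_{-A-s}$, $h$ and $\chi$ converge pointwise to solutions of the unrestricted equations.

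At fixed $k_1$ the weight $m$ is Gaussian in the island charges, while the rates grow at most linearly. By Eq. (A5) and dominated convergence, the sums in Eq. (7) converge. The martingale argument of Sec. II C identifies their limits with the current and noise of the unrestricted chain.

Finally, consider the process with rates $\Gamma(k\to k')\,\psi_s(k')/\psi_s(k)$. These rates also grow at most linearly, so the process does not explode. Its island charges have the summable stationary weight $m\psi_s\psi_{-A-s}$. The quantity $e^{-\theta t}\langle e^{sk_1(t)}\rangle$, for the chain started at $k=0$, equals the mean of $e^{sk_1}/\psi_s$ in this process. By Eq. (A5), that mean tends to a finite positive limit. The limiting $\theta$ is therefore the generating function in Eq. (6). Theorem 1 and Eqs. (2) and (13) thus hold without the window.

## References

1. S. Hershfield, J. H. Davies, P. Hyldgaard, C. J. Stanton, and J. W. Wilkins, Phys. Rev. B **47**, 1967 (1993); cond-mat/9207024.
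2. A. N. Korotkov, Phys. Rev. B **49**, 10381 (1994).
3. U. Hanke, Yu. M. Galperin, K. A. Chao, and N. Zou, Phys. Rev. B **48**, 17209 (1993).
4. D. A. Bagrets and Yu. V. Nazarov, Phys. Rev. B **67**, 085316 (2003).
5. A. N. Korotkov, Phys. Rev. B **50**, 17674 (1994).
6. A. N. Korotkov and K. K. Likharev, cond-mat/9911318, Appendix A.
7. K. A. Matsuoka and K. K. Likharev, cond-mat/9801219.
8. V. H. Nguyen, V. L. Nguyen, and P. Dollfus, cond-mat/0512334.
9. V. H. Nguyen and V. L. Nguyen, cond-mat/0512382.
10. E. V. Sukhorukov, G. Burkard, and D. Loss, Phys. Rev. B **63**, 125315 (2001).
11. P. Pietzonka, A. C. Barato, and U. Seifert, J. Phys. A **49**, 34LT01 (2016).
12. G. Bakewell-Smith, F. Girotti, M. Guţă, and J. P. Garrahan, arXiv:2210.04983.
13. R. Bebon and A. Godec, arXiv:2609.04162.
14. T. M. Liggett, *Interacting Particle Systems* (Springer, New York, 1985).
15. A. A. Middleton, Phys. Rev. Lett. **68**, 670 (1992).
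16. J. L. Lebowitz and H. Spohn, J. Stat. Phys. **95**, 333 (1999).
17. B. Derrida, B. Douçot, and P.-E. Roche, J. Stat. Phys. **115**, 717 (2004).
18. J. MacQueen, Ann. Probab. **9**, 604 (1981).
19. K. Ptaszyński, arXiv:2204.08421.
20. B. Helffer and J. Sjöstrand, J. Stat. Phys. **74**, 349 (1994).
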